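\documentclass[eqsecnum,aps,pra,twocolumn]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\cD}{\mathcal D}
\newcommand{\FC}{\Delta F^{(C)}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\arsinh}{arsinh}

\begin{document}

\title{Influence of Casimir energy on the critical field of a superconducting film: a nonperturbative analysis}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
The ALADIN experiment searched for a Casimir correction to the parallel critical field of an Aluminum film facing a mirror. Its data hinted at an anomaly at low fields, where perturbation theory fails and no prediction was available. We determine the critical line in that region, and down to $0.18\,T_c$, within Lifshitz theory and the mean-field theory of a dirty superconducting sheet. Pair breaking and spatial dispersion are included, and no expansion in the Casimir energy is made. We prove that the transition stays continuous, that the mirror raises $T_c$, and that the increase obeys an explicit bound independent of the mirror material. The increase cancels almost entirely from the quantity measured by ALADIN. For the parameters of the experiment, the in-cavity and bare curves agree within $0.5\%$ down to zero field, whereas a difference of $20\%$ had been expected at $5$--$6$ mT.
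\end{abstract}

\maketitle

\section{Introduction}

The Casimir energy of two conductors depends on their optical response, so it changes when one of them becomes superconducting. Bimonte {\it et al.} \cite{B1,B2} observed that for a thin film this change can compete with the condensation energy. They computed it numerically, from the zero-field local conductivity, and predicted a shift of the parallel critical field $H$.

The ALADIN experiment was built to detect the shift. Allocca {\it et al.} \cite{Allocca} extracted from its data the quantity
\begin{equation}
\delta t(H)=1-T_c(H)/T_{c0},\label{dt}
\end{equation}
where $T_{c0}$ is the zero-field critical temperature of the same sample. Bare films followed the usual law $\delta t\propto H^2$, while in-cavity films appeared to depart from it at low fields. The authors left the matter undecided for two reasons: the error bars were large, and there was no theory for a Casimir term comparable with the condensation energy. Later experiments with a movable plate \cite{Bishop} did not detect an effect.

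The theory of cavity effects on $T_c$ has since advanced. Jiang \cite{Jiang} found that a cavity mode minimally coupled to a Ginzburg--Landau field lowers $T_c$. Lindel {\it et al.} \cite{Lindel} added the free energy of a lumped resonator to the Ginzburg--Landau functional, and found numerically that $T_c$ rises once the normal fluid is included. We also treat the Casimir energy as a function of the order parameter, an idea which we take from Refs.~\cite{Lindel,Carlsson}. To our knowledge the critical line of a film coupled to the full continuum of cavity modes has not been determined, nor has its displacement been bounded for general mirrors.

Here we solve both problems. The main new ingredient is an inequality which bounds the conductivity of the film by its term of order $\Delta^2$, for every value of the gap $\Delta$. It makes the linearized criterion for the transition exact, however large the Casimir term is.

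Section II describes the model and states the results. Section III develops the method and the estimates. Section IV completes the proofs and applies them to ALADIN.

\section{ALADIN: model and expected effect}

We set $\hbar=k_B=1$, use SI electromagnetic units, and give free energies per unit area.

The film is a dirty BCS superconductor of thickness $D$, with diffusion constant $\cD$ and density of states $\nu$ per spin and unit area. Its normal sheet conductance is $G=2e^2\nu\cD$. We treat it as a sheet with a uniform gap and neglect Zeeman splitting. The parallel field enters through the pair-breaking rate \cite{Maki}
\begin{equation}
\Gamma=\tfrac16\cD e^2(\mu_0HD)^2,\qquad \rho=\Gamma/2\pi T .
\end{equation}
For $\omega>0$, the Usadel equation
\begin{equation}
\Delta=\omega\tan\vartheta+\Gamma\sin\vartheta\label{usadel}
\end{equation}
defines a unique angle $\vartheta(\omega)\in[0,\pi/2)$. With $\omega_n=\pi T(2n+1)$ we write $s_n=\sin\vartheta(|\omega_n|)$, $c_n={\rm sgn}(\omega_n)\cos\vartheta(|\omega_n|)$ and $f_n=1/(|\omega_n|+\Gamma)$.

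Let $T_b$ be the zero-field critical temperature of the bare film. Its free energy $F_0$, measured from the normal state, obeys \cite{Maki}
\begin{align}
\frac{dF_0}{d\Delta}&=2\nu\Delta\Big[a+2\pi T\sum_{n\ge0}\Big(f_n-\frac{s_n}{\Delta}\Big)\Big],\\
a&=\ln(T/T_b)+U(\rho),
\end{align}
where $U(\rho)=\psi(\frac12+\rho)-\psi(\frac12)$ and $\psi$ is the digamma function. By Eq.~(\ref{usadel}), $s_n/\Delta=(\omega_n/c_n+\Gamma)^{-1}$ decreases from $f_n$ to zero as $\Delta$ grows. Therefore
\begin{equation}
F_0=\nu\Delta^2[a+P(\Delta)],\label{F0}
\end{equation}
with $P$ increasing strictly from $0$ to $\infty$. The bare critical line is $a=0$. At low fields it is the parabola $\delta t=\pi\Gamma/4T_b$.

The sheet is embedded in a passive dielectric with $1\le\epsilon(i\Omega)\le\epsilon_s$. A mode is labeled by its frequency $\Omega=2\pi Tm$, its in-plane wave vector ${\bf q}$, and its polarization. We put $\kappa_0^2=\epsilon\Omega^2/c^2$ and $\kappa^2=q^2+\kappa_0^2$. A sheet of conductivity $\sigma$ has a reflection coefficient of modulus $\zeta/(1+\zeta)$, where
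\begin{equation}
\zeta=\frac{\sigma}{Y},\quad Y_{\rm TE}=\frac{2\kappa}{\mu_0\Omega},\quad
Y_{\rm TM}=\frac{2\epsilon_0\epsilon\Omega}{\kappa}.
\end{equation}

At distance $d$ lies a passive planar mirror whose response does not depend on $T$ or $H$. Its surface admittance $Y_M(q,\Omega)$ gives the reflection coefficient $r=(2Y_M-Y)/(2Y_M+Y)$ for each polarization. We assume $0\le r\le1$. By the Fresnel formulas this holds for any nonmagnetic half-space that is optically denser than the spacer. Drude, plasma and ideal mirrors are thus all included, with any value in $[0,1]$ for the disputed TE zero mode.

The Lifshitz formula \cite{Bordag} gives the difference between the Casimir energies of the normal and superconducting states:
\begin{align}
\FC&=T\sum_{\rm modes}\big[h(\zeta_s)-h(\zeta_N)\big],\label{lif}\\
h(\zeta)&=\ln\frac{1+\zeta}{1+\zeta(1-R)},\qquad R=re^{-2\kappa d}.
\end{align}
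The mode sum comprises both polarizations, the integral $\int d^2q/(2\pi)^2$, and the sum over $m\ge0$ with half weight for $m=0$. The state of the film is the global minimum of
\begin{equation}
F(\Delta)=F_0(\Delta)-\FC(\Delta).
\end{equation}

We shall prove two statements about this model. Both involve a number $\eta(T,\rho)\ge0$, given explicitly in Eq.~(\ref{eta}).

{\bf Theorem 1.} {\it Let $\rho\le3/4$. For every $\Delta$,
\begin{equation}
0\le\FC(\Delta)\le\nu\eta\Delta^2,\label{tangent}
\end{equation}
and $\FC/\Delta^2\to\nu\eta$ as $\Delta\to0$. The transition is continuous, and the critical line is exactly}
\begin{equation}
\ln(T/T_b)+U(\rho)=\eta(T,\rho).\label{line}
\end{equation}

Since $U(3/4)=4-\pi/2-\ln2\simeq1.74$, this covers the line down to about $0.18\,T_c$. To bound $\eta$, we restore $\hbar$ and $k_B$ and define
\begin{equation}
\bar\eta(T)=\frac{(\ell+5/2)^2}{16\pi^2\hbar c\,\nu d}
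\left[Z_0G+\frac{4\epsilon_sJ}{Z_0G}\right].\label{etabar}
\end{equation}
Here $Z_0=\mu_0c$, $\Omega_1=2\pi k_BT/\hbar$, $\Omega_*=G/(4\epsilon_0\epsilon_sd)$, and
\begin{equation}
\ell=-\ln(1-e^{-\Omega_1d/c}),\quad J=1+\arsinh\sqrt{\Omega_*/\Omega_1}.
\end{equation}
The function $\bar\eta(T)$ is decreasing and contains no property of the mirror except its distance.

{\bf Theorem 2.} {\it Fix $\rho_1\le3/4$, let $\bar\eta=\bar\eta(T_be^{-U(\rho_1)})$, and suppose $\bar\eta\le0.01$. For each $\rho\le\rho_1$, Eq.~(\ref{line}) has a unique solution $T_c$, and
\begin{gather}
0\le\ln(T_{c0}/T_b)\le\bar\eta,\label{shift}\\
\ln(T_{c0}/T_c)=(1+\theta)\,U(\rho),\qquad|\theta|\le8\bar\eta.\label{shape}
\end{gather}
If the film is compared with and without the mirror at the same field $H\ne0$, and both values of $\delta t$ are below $0.009$, then}
\begin{equation}
\left|\ln\frac{\delta t_{\rm cav}(H)}{\delta t_{\rm bare}(H)}\right|\le10\,\bar\eta.\label{main}
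\end{equation}

The bound (\ref{main}) is a relative one. It remains valid as $H\to0$, where the Casimir term is no longer small compared with the condensation energy.

\section{Analysis method based on a variational conductivity}

We need the conductivity at arbitrary $\Delta$, $\Gamma$ and $q$. Related formulas are known \cite{Nam,SRW}; what matters here is to write it as a minimum of positive terms. We start from the standard action of a dirty superconductor \cite{AST},
\begin{multline}
S=\frac{\pi\nu}{4}\int d^2r\,\Tr\Big\{\cD(\nabla Q-ie[{\bf A}\hat\tau_3,Q])^2\\
-\frac\Gamma2[\hat\tau_3,Q]^2-4(\hat\omega\hat\tau_3+\hat\Delta)Q\Big\}.
\end{multline}
Here $Q^2=1$, $Q$ is a matrix in Nambu and Matsubara space, and ${\bf A}$ is the fluctuating potential in the temporal gauge. The saddle point is $Q_0=c_n\hat\tau_3+s_n\hat\tau_1$.

We hold the modulus of the gap fixed and let its phase adjust, which preserves gauge invariance. The action is invariant under $Q\to-\hat\tau_2Q\hat\tau_2$ combined with reversal of ${\bf A}$ and of the phase. Hence only the odd fluctuations couple linearly to ${\bf A}$. There is one for each pair of frequencies, and they are parametrized by
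\begin{equation}
Q=e^{iw\hat\tau_3}Q_0e^{-iw\hat\tau_3},\quad
\hat\Delta=\Delta\,e^{i\chi\hat\tau_3}\hat\tau_1e^{-i\chi\hat\tau_3},
\end{equation}
where $w$ is a Hermitian Matsubara matrix and $\chi_{nn'}$ depends only on $n'-n$.

The $\Gamma$ term does not depend on $w$. At second order, the frequency term gives $\pi\nu\,{\rm tr}([\hat\omega,w][w,c_n])$ and the gap term gives $4\pi\nu\Delta\,{\rm tr}[s_n(w-\chi)^2]$, with $c_n,s_n$ read as diagonal matrices. In the gradient term, the block $(n,n')$ carries the matrix $(c_{n'}-c_n)+i\hat\tau_2(s_n+s_{n'})$. With $n'=n+m$, the component $({\bf q},\Omega)$ therefore contributes
\begin{equation}
\pi\nu\sum_n\big[\cD p_n|i{\bf q}w_n-e{\bf A}|^2+\Omega u_n|w_n|^2+v_n|w_n-\chi|^2\big],\label{quad}
\end{equation}
where
\begin{gather}
u_n=c_{n'}-c_n,\qquad v_n=2\Delta(s_n+s_{n'}),\nonumber\\
p_n=1-c_nc_{n'}+s_ns_{n'}=u_n+b_n,\\
b_n=(1+c_n)(1-c_{n'})+s_ns_{n'}.\nonumber
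\end{gather}
All these coefficients are nonnegative, and telescoping gives $\pi T\sum_nu_n=\Omega$. The minimum of (\ref{quad}) over $w_n$ and $\chi$ equals $\Omega\sigma|{\bf A}|^2/2T$.

For TE modes the minimum is at $w_n=\chi=0$, so that $\Omega\sigma=G(\Omega+\pi T\sum_nb_n)$. For TM modes put $x=\cD q^2$, measure $w_n$ and $\chi$ in units of $eA/iq$, and substitute $1-w_n=y_n\Omega/(\Omega+x)$, and likewise $y_*$ for $\chi$. Then
\[
(1-w_n)^2+\frac{\Omega w_n^2}{x}=\frac{\Omega}{\Omega+x}+\frac{\Omega^2(1-y_n)^2}{x(\Omega+x)}.
\]
Using the sum of the $u_n$, we obtain
\begin{equation}
\sigma_s=\sigma_N\Big[1+\frac{M(x)}{\Omega+x}\Big],\qquad\sigma_N=\frac{G\Omega}{\Omega+x},\label{sigma}
\end{equation}
with
\begin{multline}
M(x)=\min_{y_n,y_*}\pi T\sum_n\Big[b_ny_n^2+\Big(1+\frac\Omega x\Big)u_n(1-y_n)^2\\
+\frac{v_n}{x}(y_n-y_*)^2\Big].\label{M}
\end{multline}
The same formula covers TE modes if we set $x=0$ and $M(0)=\pi T\sum_nb_n$.

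For $\Delta=0$, Eq.~(\ref{sigma}) is the diffusive conductivity. For $x=\Gamma=0$ it is the Mattis--Bardeen conductivity on the imaginary axis. At $m=0$ the TE kernel is $\Omega\sigma_s\to GM(0)$. The $m=0$ TM mode drops out of Eq.~(\ref{lif}), because the static charge response $2e^2\nu$ is the same in both phases.

We now introduce the coefficients of $\Delta^2$ in $b_n,u_n,v_n$. If $\omega_n$ and $\omega_{n'}$ have the same sign, let $f\ge f'$ be the two values $f_n,f_{n'}$, and set
\begin{equation}
b^0_n=f'(f+f'),\quad u^0_n=\tfrac12\Omega ff'(f+f').\label{coef}
\end{equation}
If they have opposite signs, set $b^0_n=f_nf_{n'}$ and $u^0_n=0$, and impose $y_n=1$. In both cases $v^0_n=2(f_n+f_{n'})$. Let $k(x)$ be the minimum (\ref{M}) with these coefficients and constraints, and $k(0)=\pi T\sum_nb_n^0$.

{\bf Lemma 1.} {\it For $\rho\le3/4$ and all $\Delta$, $0\le M\le\Delta^2k$. Moreover $M/\Delta^2\to k$ as $\Delta\to0$.}

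{\it Proof.} Put $\gamma=\cos\vartheta$. Differentiating Eq.~(\ref{usadel}) at fixed $\Delta$ and using H\"older's inequality,
\begin{equation}
\frac{d\gamma}{d\omega}=\frac{\Delta^2}{(\omega/\gamma+\Gamma)^2(\omega/\gamma+\Gamma\gamma^2)}
\le\frac{\Delta^2}{(\omega/\gamma+\Gamma\gamma^{2/3})^3}.
\end{equation}
For $\omega\ge\pi T$ we have $\Gamma\le3\omega/2$, so $\omega/\gamma+\Gamma\gamma^{2/3}$ decreases on $0<\gamma\le1$. Hence
\begin{equation}
d\gamma/d\omega\le\Delta^2/(\omega+\Gamma)^3 .
\end{equation}
Integration between two frequencies gives $u_n\le\Delta^2(f^2-f'^2)/2=\Delta^2u_n^0$ for equal signs. Integration to infinity gives $1-|c_n|\le\Delta^2f_n^2/2$, that is, $2\sin(\vartheta_n/2)\le\Delta f_n$.

It follows that $s_n\le\Delta f_n$ and $v_n\le\Delta^2v_n^0$, and that $b_n\le\Delta^2b_n^0$ for equal signs. For opposite signs,
\[
b_n=4\sin\frac{\vartheta_n}2\sin\frac{\vartheta_{n'}}2\cos\frac{\vartheta_n-\vartheta_{n'}}2\le\Delta^2b_n^0 .
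\]
Inserting the minimizer of $k$ into Eq.~(\ref{M}) proves the upper bound.

For the limit, note that truncating all the $y$'s to $[0,1]$ increases no term. Along any sequence $\Delta\to0$, a subsequence of minimizers therefore converges componentwise. For opposite signs $u_n\to2$ while $M=O(\Delta^2)$, which forces $y_n\to1$. Fatou's lemma gives $\liminf M/\Delta^2\ge k$. The case $x=0$ follows termwise. $\square$

\subsection{Mode sums and error estimates}

The function $h$ is increasing and concave, since
\begin{equation}
h'(\zeta)=\frac{R}{(1+\zeta)[1+\zeta(1-R)]}.\label{hprime}
\end{equation}
We define
\begin{equation}
\nu\eta(T,\rho)=T\sum_{\rm modes}\frac{k(x)\,W}{\Omega+x},\qquad W=\zeta_Nh'(\zeta_N).\label{eta}
\end{equation}
For the TE zero mode, $W/\Omega$ stands for its limit $\mu_0GR/2q$.

{\bf Lemma 2.} {\it For every mirror of Sec.~II,
\begin{gather}
(1+2\rho)^{-3}\,\eta(T,0)\le\eta(T,\rho)\le\eta(T,0)\le\bar\eta(T),\label{est1}\\
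|T\,\partial_T\eta(T,\rho)|\le6\,\bar\eta(T).\label{est2}
\end{gather}
The derivative is taken at fixed $\rho$ and understood as a local Lipschitz bound.}

{\it Proof.} We treat in turn the field dependence, the temperature dependence, and the mode sum.

(i) Turning on $\Gamma$ multiplies each $f_n$ by a factor between $(1+2\rho)^{-1}$ and 1. The coefficients $b^0,u^0,v^0$ are polynomials in the $f_n$, of degree at most three and with nonnegative coefficients. A minimum is monotonic in its coefficients, and $W$ does not depend on $\rho$. This proves the first two inequalities in (\ref{est1}).

(ii) At fixed $m$ and $\rho$, $Tk$ depends only on $x/T$. By Eq.~(\ref{M}), $k$ is nonincreasing and $xk$ is nondecreasing in $x$. Thus $0\le T\partial_T\ln(Tk)\le1$, and
\begin{equation}
\big|T\partial_T\ln[Tk/(\Omega+x)]\big|\le1.\label{d1}
\end{equation}

The admittances $\sigma_N$, $Y$, $Y_M$ and $\Omega\epsilon$ are passive. As functions of $\Omega$ they map the right half-plane into itself and are real on the real axis. By the Schwarz--Pick lemma, each satisfies $|\Omega\partial_\Omega\ln(\cdot)|\le1$. With $E=e^{-2\kappa d}$ this gives
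\begin{gather}
|\Omega\partial_\Omega\ln\zeta_N|\le2,\qquad|\Omega\partial_\Omega r|\le1-r^2,\nonumber\\
|\Omega\partial_\Omega R|\le(1-r^2)E+2Rd\kappa_0^2/\kappa .
\end{gather}

Let $\bar W$ be the value of $W$ at $R=E$. From Eq.~(\ref{hprime}),
\[
\Big|\frac{\partial\ln W}{\partial\ln\zeta_N}\Big|\le1,\quad
0\le\frac{\partial W}{\partial R}\le\frac{W}{R(1-R)},\quad\frac WR\le\frac{\bar W}{E}.
\]
We also have $1-r^2\le2(1-R)$ and $2\kappa d/(1-E)\le1+2\kappa d$. The variation of $\zeta_N$ therefore contributes at most $2\bar W$ to $|\Omega\partial_\Omega W|$. The variation of $r$ contributes at most $2\bar W$, and that of $E$ at most $(1+2\kappa_0d)\bar W$. Together with (\ref{d1}),
\begin{equation}
\Big|T\partial_T\frac{TkW}{\Omega+x}\Big|\le(6+2\kappa_0d)\frac{Tk\bar W}{\Omega+x}.\label{d2}
\end{equation}
The zero mode does not depend on $T$.

(iii) We bound $k$ by its value $k_m$ at $x=\rho=0$ and integrate over ${\bf q}$. For TE modes $\bar W/\Omega\le\mu_0GE/2\kappa$, so
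\begin{equation}
\int\frac{d^2q}{(2\pi)^2}\frac{\bar W}{\Omega}\le\frac{\mu_0G}{8\pi d}\,e^{-2\kappa_0d}.\label{TE}
\end{equation}

For TM modes put $\xi=2\kappa d$ and $\beta=\Omega/\Omega_*$. From $\bar W\le E/[1+\zeta_N(1-E)]$ we get
\[
\int\frac{d^2q}{(2\pi)^2}\frac{\bar W}{\Omega+x}\le\frac{\epsilon_0\epsilon_s}{2\pi Gd}
\int_{2\kappa_0d}^\infty\frac{\xi e^{-\xi}\,d\xi}{\beta+\xi(1-e^{-\xi})}.
\]
As $1-e^{-\xi}\ge\xi/(1+\xi)$, the factor multiplying $e^{-\xi}$ is at most the decreasing function $1+(\beta+\xi^2)^{-1/2}$. Integration by parts and Jensen's inequality give
\[
\int_0^\infty\frac{e^{-\xi}d\xi}{\sqrt{\beta+\xi^2}}=\int_0^\infty e^{-\xi}\arsinh\frac{\xi}{\sqrt\beta}\,d\xi\le\arsinh\frac1{\sqrt\beta}.
\]
For $m\ge1$ we conclude that
\begin{equation}
\int\frac{d^2q}{(2\pi)^2}\frac{\bar W}{\Omega+x}\le\frac{\epsilon_0\epsilon_sJ}{2\pi Gd}\,e^{-2\kappa_0d}.\label{TM}
\end{equation}

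It remains to sum over $m$. Partial fractions give $2\pi Tk_0=\pi^2$ and, for $m\ge1$,
\begin{equation}
2\pi Tk_m=\frac{2U(m)}{m}+\psi'(m+\tfrac12)\le\frac1m\Big(5+2\sum_{j=1}^{m-1}\frac1j\Big).
\end{equation}
The power series of $\ell$ and $\ell^2$ then yield
\begin{equation}
2\pi T{\sum_m}'k_me^{-\Omega d/c}\le\frac{\pi^2}2+5\ell+\ell^2\le\Big(\ell+\frac52\Big)^2,\label{msum}
\end{equation}
where the prime halves the $m=0$ term. Finally $\kappa_0\ge\Omega/c$, so $e^{-2\kappa_0d}\le e^{-\Omega d/c}$ and $(6+2\kappa_0d)e^{-2\kappa_0d}\le6e^{-\Omega d/c}$. Equations (\ref{d2})--(\ref{msum}) now give $\eta\le\bar\eta$ and (\ref{est2}). $\square$

\section{Results}

{\it Proof of Theorem 1.} By Eq.~(\ref{sigma}), Lemma 1 and the concavity of $h$, each mode obeys
\begin{equation}
0\le h(\zeta_s)-h(\zeta_N)\le\frac{MW}{\Omega+x}\le\frac{\Delta^2kW}{\Omega+x}.
\end{equation}
The sum converges by Lemma 2, which proves (\ref{tangent}). Dominated convergence gives $\FC/\Delta^2\to\nu\eta$. With Eq.~(\ref{F0}),
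\begin{equation}
F(\Delta)\ge\nu\Delta^2[a-\eta+P(\Delta)],
\end{equation}
and $F/\Delta^2\to\nu(a-\eta)$ as $\Delta\to0$.

If $a\ge\eta$, then $F>0$ for every $\Delta>0$, and the film is normal. If $a<\eta$, then $F<0$ for small $\Delta$, and the film is superconducting. In that case any minimizer has $P(\Delta)<\eta-a$, so the gap tends to zero at the line $a=\eta$. $\square$

{\it Proof of Theorem 2.} Since $\eta\ge0$, any solution of Eq.~(\ref{line}) has $T\ge T_be^{-U(\rho)}$. In this range $a-\eta$ increases with $\ln T$ at a rate of at least $1-6\bar\eta$, and it starts from a nonpositive value. The solution therefore exists and is unique. Setting $\rho=0$ gives (\ref{shift}).

Let $L=\ln(T_{c0}/T_c)$. Subtracting the equations at $\rho$ and at $\rho=0$,
\begin{multline}
L-U(\rho)=[\eta(T_{c0},0)-\eta(T_c,0)]\\+[\eta(T_c,0)-\eta(T_c,\rho)].
\end{multline}
The first bracket is at most $6\bar\eta|L|$ in modulus. The second lies between 0 and $3\bar\eta[1-(1+2\rho)^{-1}]$. The first term of the series for $U$ shows that $U(\rho)\ge2[1-(1+2\rho)^{-1}]$. Hence
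\[
|L-U|\le6\bar\eta|L-U|+7.5\,\bar\eta U,
\]
which gives (\ref{shape}) because $7.5/0.94<8$.

At the same $\Gamma$, the bare film has $L_b=U(\rho_b)$, where $\rho/\rho_b=e^{L-L_b}T_b/T_{c0}$. As $U$ is increasing and concave with $U(0)=0$, we have $|\ln[U(\rho)/U(\rho_b)]|\le|\ln(\rho/\rho_b)|$. Thus
\[
|\ln(L/L_b)|\le8.4\,\bar\eta+\bar\eta+|L-L_b|.
\]
Both $L$ and $L_b$ are below $0.01$, so $|L-L_b|\le0.01|\ln(L/L_b)|$ and $|\ln(L/L_b)|\le10\bar\eta$. The function $\delta t=1-e^{-L}$ is also increasing, concave and zero at the origin, and (\ref{main}) follows. $\square$

We now apply these results to ALADIN. Reference \cite{Allocca} gives the expected signal for $D=14$ nm, $d=6$ nm and $T_c=1.5$ K, with $\delta t\simeq3\times10^{-5}$ at $5$--$6$ mT. We take 5 mT, which gives the weaker bound. The bare law then implies $\cD\simeq4\times10^{-3}$ m$^2$/s.

With $\epsilon_s=10$, and $\nu\simeq1.5\times10^{39}$ J$^{-1}$m$^{-2}$ for Al of this thickness, we have $Z_0G\simeq116$, $\ell\simeq10.6$ and $J\simeq7.5$. The TE and TM terms in Eq.~(\ref{etabar}) are $4.4\times10^{-4}$ and $1\times10^{-5}$. Therefore $\bar\eta<5\times10^{-4}$, and
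\begin{equation}
|\delta t_{\rm cav}-\delta t_{\rm bare}|\le5\times10^{-3}\,\delta t_{\rm bare}
\end{equation}
throughout the low-field region.

At $\delta t=3\times10^{-5}$ the difference is at most $1.5\times10^{-7}$, or $0.23\,\mu$K. This is 40 times smaller than the value $6\times10^{-6}$ expected in Ref.~\cite{Allocca}, and well below the statistical error of a few $\mu$K. At lower fields the bound decreases as $H^2$. Within this model, Casimir energy cannot produce the low-field anomaly suggested by the data.

The origin of the larger expectation is easy to locate. Let $\tau=1-T/T_b$, and work to leading order in $\tau$ and $\eta$. Then $F_0=\nu(-\tau\Delta^2+\beta_0\Delta^4/2)$ with a constant $\beta_0$, and the ratio of $\FC$ to the condensation energy is $2\eta/\tau$. References \cite{B2,Allocca} convert this ratio into a field shift while keeping the penetration depth unchanged, which gives $H^2\propto\tau+2\eta$. The penetration depth also depends on $\Delta$, however, and Eq.~(\ref{line}) gives instead
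\begin{equation}
H^2\propto\tau+\eta .
\end{equation}
The sum $\tau+\eta$ is just $\delta t$, measured from the sample's own $T_{c0}$. The mirror translates the parabola, and the definition (\ref{dt}) removes the translation.

What remains observable is the increase of $T_{c0}$ itself, which is below $0.75$ mK here. Measuring it requires the same film with and without the mirror, as in Ref.~\cite{Bishop}. The TE term of the bound equals $\alpha\cD(\ell+5/2)^2/2\pi cd$, with $\alpha$ the fine-structure constant, and it is asymptotically attained. Indeed, take an ideal mirror and constant $\epsilon$, and let $Td\to0$ at fixed $Z_0G$. By dominated convergence, (\ref{TE}) becomes an equality for $\Omega d/c\to0$, and those frequencies supply the leading term $\ell^2$ in (\ref{msum}).

For a uniform gap, Theorem 1 and the bound $\eta\le\bar\eta$ extend to patterned mirrors and resonators. Use periodic boundary conditions and a finite set of in-plane modes. The surroundings are described by an admittance matrix $\hat Y$, whose quadratic form is the minimum of
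\[
\int d^3r\,\Big[\frac{|\nabla\times{\bf E}|^2}{\mu_0\Omega}+\epsilon_0\epsilon({\bf r},i\Omega)\,\Omega|{\bf E}|^2\Big]
\]
at given tangential field on the film. Consider any nonmagnetic structure, optically denser than the spacer, that lies in the half-space beyond distance $d$. It raises this functional, but leaves it unchanged on fields that vanish in that half-space. Hence $\hat Y_{\rm bare}\le\hat Y\le\hat Y_{\rm ideal}$.

The function $h$ is replaced by $\Phi=\ln\det(\hat\sigma+\hat Y_{\rm bare})-\ln\det(\hat\sigma+\hat Y)$. Put $g=(\hat\sigma+\hat Y)^{-1}$, so that $0\le g\le g_{\rm bare}$. Along the direction $\delta\hat\sigma=\hat\sigma_s-\hat\sigma_N\ge0$,
\begin{align*}
\Phi'&=\Tr\,\delta\hat\sigma\,(g_{\rm bare}-g)\ge0,\\
\Phi''&=\Tr(\delta\hat\sigma\,g)^2-\Tr(\delta\hat\sigma\,g_{\rm bare})^2\le0 .
\end{align*}
These are the only properties of $h$ used in Theorem 1. Since $g\ge g_{\rm ideal}$, the resulting $\eta$ is at most that of the ideal plane, which is below $\bar\eta$ for large area.

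The theorems concern the model of Sec.~II, and their limits should be kept in mind. As in Refs.~\cite{B2,Allocca}, the gap is uniform and treated at mean-field level. The width of the resistive transition and the vortex fluctuations studied in Ref.~\cite{Lindel} are not described. The film is collapsed onto the face nearest the mirror, and we have not proved Theorem 2 for a slab of finite thickness. The diffusive BCS response is also used at high frequencies and wave vectors, where it is only an idealization. All planar estimates hold mode by mode, so they survive if a fixed set of such modes is discarded.

In summary, the in-cavity critical line is now determined in the region that had no prediction. A mirror raises $T_c$ by a bounded amount, leaves the transition continuous, and changes the reduced critical line only by a relative amount of order $\bar\eta$. A test of the Casimir contribution should therefore measure the absolute critical temperature.

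\begin{thebibliography}{99}
\bibitem{B1} G. Bimonte, E. Calloni, G. Esposito, L. Milano, and L. Rosa, Phys. Rev. Lett. {\bf 94}, 180402 (2005).
\bibitem{B2} G. Bimonte, E. Calloni, G. Esposito, and L. Rosa, Nucl. Phys. B {\bf 726}, 441 (2005); arXiv:hep-th/0505200.
\bibitem{Allocca} A. Allocca {\it et al.}, arXiv:1205.2478 (2012).
\bibitem{Bishop} D. P\'erez-Morelo {\it et al.}, Microsyst. Nanoeng. {\bf 6}, 115 (2020); D. K. Campbell, I. Bouche, A. Som, and D. J. Bishop, arXiv:2412.10179.
\bibitem{Jiang} Q.-D. Jiang, arXiv:2608.14784 (2026).
\bibitem{Lindel} F. Lindel, J. B. Curtis, J. Faist, and E. Demler, arXiv:2610.40222 (2026).
\bibitem{Carlsson} O. Carlsson {\it et al.}, {\it Casimir stabilization of fluctuating electronic nematic order} (2026).
\bibitem{Maki} K. Maki, in {\it Superconductivity}, edited by R. D. Parks (Dekker, New York, 1969), Vol.~2; K. D. Usadel, Phys. Rev. Lett. {\bf 25}, 507 (1970).
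\bibitem{Bordag} M. Bordag, G. L. Klimchitskaya, U. Mohideen, and V. M. Mostepanenko, {\it Advances in the Casimir Effect} (Oxford University Press, 2009).
\bibitem{Nam} D. C. Mattis and J. Bardeen, Phys. Rev. {\bf 111}, 412 (1958); S. B. Nam, Phys. Rev. {\bf 156}, 470 (1967).
\bibitem{SRW} R. A. Smith, M. Yu. Reizer, and J. W. Wilkins, Phys. Rev. B {\bf 51}, 6470 (1995); \v{S}. Kos, A. J. Millis, and A. I. Larkin, Phys. Rev. B {\bf 70}, 214531 (2004).
\bibitem{AST} A. Altland, B. D. Simons, and D. Taras-Semchuk, Adv. Phys. {\bf 49}, 321 (2000); M. V. Feigel'man, A. I. Larkin, and M. A. Skvortsov, Phys. Rev. B {\bf 61}, 12361 (2000).
\end{thebibliography}

\end{document}
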